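\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\BP}{\mathrm{(BP_0)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Amenable groups and mixing cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that amenable groups need not have Property $\BP$ of Cornulier, Tessera
and Valette: a cocycle with values in a mixing representation can be neither
bounded nor proper. In fact, there is a two-generated elementary amenable group
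which acts isometrically on an infinite-dimensional Hilbert space with mixing
linear part and with dense orbits. We also show that every countably infinite
locally finite group fixes a point in an unbounded action, with mixing linear
part, of a larger locally finite group. Both constructions give counterexamples
on $L^p$ for all $1\le p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi$ be an orthogonal representation of a countable group $G$ on a real
Hilbert space $\cH$. The isometric actions with linear part $\pi$ are given by
$g\cdot v=\pi(g)v+b(g)$, where $b\colon G\to\cH$ is a \emph{cocycle}:
$$b(gh)=b(g)+\pi(g)b(h).$$
A cocycle is bounded if and only if it is the \emph{coboundary}
$g\mapsto\pi(g)\xi-\xi$ of a vector $\xi$. It is \emph{proper} if
$\|b(g)\|\to\infty$ as $g\to\infty$. The representation is \emph{mixing}, or
$C_0$, if all its matrix coefficients vanish at infinity. Following
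Y.\ de Cornulier, R.\ Tessera and A.\ Valette \cite{ctv}, we say that $G$ has
\emph{Property} $\BP$ if every cocycle with values in a mixing representation is
bounded or proper.

It is shown in \cite{ctv} that solvable groups have $\BP$. So does every group
with an infinite normal subgroup which has $\BP$ or has infinite centralizer.
On the other hand, non-abelian free groups and surface groups do not have it.
For arbitrary amenable groups, the dichotomy for the regular representation was
conjectured in \cite{ctv} and proved by J.\ Peterson and A.\ Thom
\cite[Theorem 2.5]{pt}. These results leave open whether every amenable group
has $\BP$; all earlier counterexamples known to us are non-amenable. We answer
this question in the negative, in a strong form.

\begin{theorem*}[see Theorem \ref{main}]
There is a two-generated group, an extension of a locally finite group by $\Z$,
which acts isometrically on an infinite-dimensional Hilbert space with mixing
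linear part and with all orbits dense.
\end{theorem*}

A cocycle with dense range is clearly neither bounded nor proper. An action of a
finitely generated metabelian group with dense orbits was constructed in
\cite{ctv2}. Its linear part cannot be mixing, since solvable groups have $\BP$.

\vspace{0.2cm}

In the example above, properness fails along a sequence. If finite generation is
not required, it can fail along a prescribed subgroup.

\begin{theorem*}[see Theorem \ref{stab}]
Every countably infinite locally finite group $H$ is contained in a countable
locally finite group $G$ which has an unbounded cocycle, with values in a mixing
representation, that vanishes on $H$.
\end{theorem*}

The zero set of such a cocycle is necessarily an almost malnormal subgroup, see
\cite[Section 2.3]{gournay}. Our groups have torsion, and we do not know whether
torsion-free amenable groups have $\BP$.

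\vspace{0.2cm}

Both groups are obtained as limits, by alternating between amenable and virtually
free groups. On a virtually free group we modify a cocycle so that a long element
takes a prescribed value. We then move the cocycle to an amenable quotient. Since
mixing does not pass to pointwise limits, the main task is to control the matrix
coefficients uniformly on the whole group at each step.

Several ingredients are borrowed. Elementary amenable limits of virtually free
groups of this shape were constructed by A.\ Olshanskii, D.\ Osin and M.\ Sapir
\cite{oos}, and the approximation by HNN-extensions goes back to R.\ Bieri and
R.\ Strebel \cite{bs}. The walls in mod $2$ homology covers are those of
G.\ Arzhantseva, E.\ Guentner and J.\ \v Spakula \cite{ags}. We also use
Property FD of free groups, due to A.\ Lubotzky and Y.\ Shalom \cite{ls}. The
amalgamation in Section \ref{secstab} is modelled on the examples in
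\cite[Section 4.2]{ctv}.

\vspace{0.2cm}

Here is the plan of the article. Section \ref{prelim} introduces the matrix
coefficients that we have to control. In Section \ref{secdescent} we move positive
definite functions from virtually free groups to amenable quotients. In Section
\ref{secpert} we describe the groups which occur in the construction and perturb
their regular representations. The two theorems are proved in Sections
\ref{secmain} and \ref{secstab}. Section \ref{secappl} contains applications, in
particular to actions on $L^p$.

\section{Cocycles and positive definite functions} \label{prelim}

\subsection{Coefficients of a cocycle}

All Hilbert spaces are real. A \emph{positive definite function} is a function
$\phi(g)=\ip{\pi(g)\xi}{\xi}$, and it is \emph{normalized} if $\phi(e)=1$. We use
three standard facts, see \cite[Appendix C]{bhv}. Products of positive definite
functions are positive definite. If $b$ is a cocycle and $r>0$, then
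$\exp(-r\|b(\cdot)\|^2)$ is positive definite. The functions $\|b(\cdot)\|^2$ are
exactly the conditionally negative definite functions, and $b$ can be chosen so
that $b(G)$ spans a dense subspace. We write $\lambda$ for the left regular
representation on $\ell^2(G;\R^q)$, for any finite $q$.

Fix a finite set $S\subset G$. For a cocycle $b$ and a function $f\colon G\to\R$,
define $S\times S$-matrices by
\begin{align*}
K_b(g)_{s,s'}&=\ip{\pi(g)b(s)}{b(s')},\\
Df(g)_{s,s'}&=f(s'^{-1}gs)-f(s'^{-1}g)-f(gs)+f(g).
\end{align*}
We write $|\cdot|$ for the largest absolute value of an entry. Since
$\pi(g)b(s)=b(gs)-b(g)$, polarization gives
\begin{equation}\label{polar}
K_b=-\tfrac12 D\psi,\qquad\mbox{where }\psi(g)=\|b(g)\|^2 .
\end{equation}
If $b$ is the coboundary of $\xi$ and $\phi(g)=\ip{\pi(g)\xi}{\xi}$, then
$K_b=D\phi$.

\begin{lemma}\label{mixing}
Assume that $G$ is generated by $S$ together with elements on which $b$ vanishes,
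and that $b(G)$ spans a dense subspace. If $K_b(g)\to0$ as $g\to\infty$, then
$\pi$ is mixing.
\end{lemma}
\begin{proof}
By the cocycle identity, each $b(g)$ is a finite sum of vectors $\pm\pi(x)b(s)$
with $s\in S$. So these vectors span a dense subspace, and
$\ip{\pi(g)\pi(x)b(s)}{\pi(y)b(s')}=K_b(y^{-1}gx)_{s,s'}\to0$.
\end{proof}

\begin{lemma}\label{product}
Let $\phi,\chi$ be normalized positive definite functions with $\chi\ge1-\delta$
on $S$. Then $|D(\phi\chi)(g)-\chi(g)D\phi(g)|\le4\sqrt{2\delta}$ for all $g$.
\end{lemma}
\begin{proof}
Let $\xi$ and $\zeta$ be unit vectors representing $\phi$ and $\chi$, and let $b$
and $b'$ be the coboundaries of $\xi$ and $\xi\otimes\zeta$. For $s\in S$, the
vectors $b'(s)$ and $b(s)\otimes\zeta$ have norm at most $2$, and their distance
is $\sqrt{2-2\chi(s)}\le\sqrt{2\delta}$. Their matrix coefficients are the entries
of $D(\phi\chi)$ and $\chi D\phi$, respectively.
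\end{proof}

\subsection{Approximation by finite quotients}

\begin{theorem}[Lubotzky--Shalom]\label{fd}
On a finitely generated virtually free group, every normalized positive definite
function is a pointwise limit of normalized positive definite functions which
factor through finite quotients.
\end{theorem}

For free groups this is Property FD \cite[Theorem 2.2]{ls}: every unitary
representation is weakly contained in a direct sum of representations with finite
image. This property passes from a subgroup of finite index to the whole group.
Indeed, a representation is contained in the one induced from its restriction,
and induction preserves weak containment and finiteness of the image. The real
version follows by complexifying and taking real parts.

\section{Amenable quotients of virtually free groups} \label{secdescent}

Throughout this section, $\Gamma$ acts without inversions on a locally finite tree
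$T$, with finite stabilizers and finitely many orbits of vertices. Thus $\Gamma$
is finitely generated, virtually free and residually finite \cite{serre}. Fix a
vertex $o$, put $d(g)=d_T(o,go)$, and fix a finite set $S\subset\Gamma$.

For $L\ge1$, call a normal subgroup \emph{$L$-deep} if each of its non-trivial
elements moves every vertex by more than $L$. The elements which move some vertex
by at most $L$ form finitely many conjugacy classes. By residual finiteness,
$L$-deep subgroups of finite index exist for every $L$.

\subsection{Homology covers}

Let $M$ be $L$-deep. Then $M$ is the fundamental group of the graph
$Y=M\backslash T$, and $Y$ has no circuit of length at most $L$. Let $M^2$ be the
subgroup generated by the squares in $M$. For $g\in\Gamma$, let $\beta(g)$ be the
image in $Y$ of the path $[o,go]$, viewed as a $1$-chain mod $2$. Then
$$\beta(gh)=\beta(g)+g\beta(h).$$
On $M$, the map $\beta$ is the Hurewicz map mod $2$. It induces an isomorphism
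$$M/M^2\cong H_1(Y;\Z/2\Z),$$
which carries conjugation by $\Gamma$ to the natural action on cycles. Hence
$\beta$ factors through $\Gamma/M^2$. Let $\ell(g)$ be the number of edges in
$\beta(g)$, so that $\ell\le d$.

\begin{lemma}\label{walls}
For $r>0$, the function $\exp(-r\ell)$ is positive definite on $\Gamma/M^2$. If
$\ell(g)\le L$, then the coset $gM^2$ contains an element $g'$ with $d(g')\le L$.
\end{lemma}
\begin{proof}
The number $\ell(g^{-1}h)$ is the squared $\ell^2$-distance between the indicator
functions of $\beta(g)$ and $\beta(h)$. So $\ell$ is conditionally negative
definite, which gives the first claim.

Let $\ell(g)\le L$. The edges of $\beta(g)$ contain no circuit, and the boundary
of $\beta(g)$ is $\bar o+g\bar o$, where $\bar o$ is the image of $o$. So they
form a simple path, possibly empty, from $\bar o$ to $g\bar o$. Its lift at $o$
ends in $g'o$ for some $g'\in gM$, and we have $d(g')\le L$ and
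$\beta(g')=\beta(g)$. Hence $\beta(g^{-1}g')=0$, that is, $g^{-1}g'\in M^2$.
\end{proof}

\subsection{Moving positive definite functions to a quotient}

The important point in the next result is that (b) holds at every element of the
quotient.

\begin{propo}\label{descent}
Let $\phi$ be a positive definite function on $\Gamma$, let $F\subset\Gamma$ be
finite and let $\eps>0$. There is a torsion-free normal subgroup $\Delta$ of finite
index with the following property. Let $M\le\Delta$ be normal in $\Gamma$ with
$\Gamma/M$ amenable, and put $A=\Gamma/M^2$. Then there is a finitely supported
vector $\xi'\in\ell^2(A;\R^q)$, for some $q$, such that
$\phi'(h)=\ip{\lambda(h)\xi'}{\xi'}$ satisfies:
\begin{enumerate}
\item[(a)] $|\phi'(gM^2)-\phi(g)|\le\eps$ for $g\in F$;
\item[(b)] every $h\in A$ has a preimage $g\in\Gamma$ with
$|D\phi'(h)|\le|D\phi(g)|+\eps$.
\end{enumerate}
\end{propo}
\begin{proof}
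We may assume that $\phi$ is normalized and that $S\subset F$. Let $0<\delta<1$.
Choose $r>0$ with $\exp(-rd)\ge1-\delta$ on $F$, and then $L\ge1$ with
$\exp(-rL)\le\delta$. The set $\{d\le L\}$ is finite. By Theorem \ref{fd}, there
is a normalized positive definite function $\phi_1$, factoring through a finite
quotient $\Gamma/\Delta$, such that
$$|\phi_1-\phi|\le\delta\ \mbox{ on }F,\qquad
|D\phi_1-D\phi|\le4\delta\ \mbox{ on }\{d\le L\}.$$
Shrinking $\Delta$, we may assume that it is $L$-deep.

Let $M$ be as in the statement. The group $A$ is amenable, since $M/M^2$ is
abelian. Choose a finitely supported unit vector $\eta\in\ell^2(A)$ with
$\ip{\lambda(h)\eta}{\eta}\ge1-\delta$ on the image of $F$. Define positive
definite functions on $A$ by
$$\chi(h)=\exp(-r\ell(h))\ip{\lambda(h)\eta}{\eta},\qquad \phi'=\phi_1\chi.$$
Write $\phi_1(h)\exp(-r\ell(h))=\ip{\sigma(h)v}{v}$ and set
$\xi'(y)=\eta(y)\sigma(y)^{-1}v$. This function has finite support, so its values
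span a finite-dimensional space, and $\ip{\lambda(h)\xi'}{\xi'}=\phi'(h)$.

On the image of $F$ we have $\chi\ge1-2\delta$. This gives (a) with error
$3\delta$. By Lemma \ref{product},
$$|D\phi'(h)|\le|\chi(h)|\,|D\phi_1(h)|+8\sqrt\delta\qquad(h\in A).$$
If $\ell(h)>L$, the first summand is at most $4\delta$. If $\ell(h)\le L$, then
$h$ has a preimage $g$ with $d(g)\le L$ by Lemma \ref{walls}, and the first summand
is at most $|D\phi(g)|+4\delta$. So it suffices to take
$4\delta+8\sqrt\delta\le\eps$.
\end{proof}

\section{HNN-extensions and their regular representations} \label{secpert}

\subsection{Admissible groups}

Let $\F$ be the free group on $S=\{a,t\}$ and put $a_i=t^iat^{-i}$. Define
$\theta\colon\F\to\Z$ by $\theta(a)=0$ and $\theta(t)=1$. In a quotient of $\F$
we write $|g|$ for the word length.

\begin{definition}
A quotient $A$ of $\F$ is \emph{admissible} if $\theta$ factors through $A$, the
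kernel of $\theta\colon A\to\Z$ is infinite and locally finite, and $A$ has no
non-trivial finite normal subgroup.
\end{definition}

Admissible groups are amenable, and $(\Z/2\Z)\wr\Z$ is an example. Let $A$ be
admissible and $n\ge1$. Consider its finite subgroups
$$P=\langle a_{-n},\dots,a_n\rangle,\qquad C=\langle a_{-n},\dots,a_{n-1}\rangle,$$
and the embedding $\sigma\colon C\to P$ given by conjugation with $t$. We call the
HNN-extension
$$\Gamma=\langle P,t\mid tct^{-1}=\sigma(c),\ c\in C\rangle$$
a \emph{cover} of $A$. It is generated by $a$ and $t$, and it maps onto $A$,
injectively on $P$. A relation of $A$ of length at most $n$ can be rewritten as a
word in $a_{-n},\dots,a_n$. So $\Gamma$ and $A$ have the same relations of length
at most $n$.

Let $T$ be the Bass--Serre tree of $\Gamma$. Let $o$ be the vertex with stabilizer
$P$, and let $f$ be the edge from $o$ to $t^{-1}o$, with stabilizer $C$. The group
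$\Gamma$ is transitive on vertices and on edges, and preserves the orientation.
Every vertex has $m=[P:C]$ incoming and $m$ outgoing edges. We have $m\ge2$, since
otherwise $t$ would normalize $P$ and the kernel of $\theta$ in $A$ would be
finite. The action on $T$ is faithful, because its kernel lies in $P$ and embeds
as a finite normal subgroup of $A$.

\begin{lemma}\label{admissible}
Let $\Gamma$ be a cover of an admissible group, let $\Delta$ be a $4$-deep subgroup
of finite index, and put $M=\Delta\cap\ker\theta$. Then $\Gamma/M^2$ is admissible.
\end{lemma}
\begin{proof}
Give the vertex $\gamma o$ the height $\theta(\gamma)$. Heights descend to
$Y=M\backslash T$. There are finitely many vertices of each height in $Y$, and $t$
raises heights by one. Hence there is a number $c$ such that any two vertices of
the same height $i$ are joined by a path with heights in $[i-c,i+c]$.

A \emph{layer} is the set of edges of $Y$ between two consecutive heights. Every
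layer has at least $m^2\ge4$ edges: the $m^2$ descending paths of length two from
a vertex of $T$ have last edges which remain distinct in $Y$.

Let $f',f''$ be distinct edges of one layer. From their upper ends, ascend $c$
steps and join the two resulting vertices as above. Do the same downwards from
their lower ends. This gives a cycle mod $2$ which meets the layer exactly in
$\{f',f''\}$. In particular $V=M/M^2=H_1(Y;\Z/2\Z)$ is non-zero. Each non-zero
element of $V$ has infinitely many translates under $t$. The kernel of $\theta$ in
$\Gamma/M^2$ contains $V$ with finite index, so it is infinite and locally finite.

Let $W$ be a finite normal subgroup of $\Gamma/M^2$. Then $W\cap V$ is trivial, so
$W$ centralizes $V$. Also $\theta(W)=0$, so $W$ preserves each layer. By the
previous paragraph it preserves each pair of edges in a layer, and therefore acts
trivially on $Y$. Let $\gamma\in\Gamma$ represent an element of $W$, and choose
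$\mu\in M$ with $\mu\gamma o=o$. Then $\mu\gamma$ covers the identity of $Y$ and
fixes a vertex, so it acts trivially on $T$. Thus $\gamma\in M$. We conclude that
$W\subset V$, and $W$ is trivial.
\end{proof}

\subsection{Disjoint half-trees}

For the rest of this section, $\Gamma$ is a cover of an admissible group. A
\emph{half-tree} is one of the two components obtained by deleting an edge of $T$.
It has one of two \emph{types}, according to whether this edge points into it or
out of it. Since $m\ge2$, every half-tree properly contains half-trees of both
types.

\begin{lemma}\label{halftrees}
Let $E\subset\Gamma$ be a finite set containing $e$, and let $X$ be a finite set of
vertices containing $o$. There are edges $f_1$, pointing away from $o$, and $f_2$,
pointing towards $o$, with the following property. If $T_i$ is the half-tree at
$f_i$ which does not contain $o$, then the half-trees $xT_i$, for
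$(x,i)\in E\times\{1,2\}$, are pairwise disjoint and disjoint from $X$.
\end{lemma}
\begin{proof}
First, the pointwise stabilizer $W$ of a half-tree $T'$ is trivial. Indeed, by
transitivity on edges there is $\gamma$ with $\gamma T'\subsetneq T'$. Then
$\gamma W\gamma^{-1}\supset W$, and equality holds because $W$ is finite. So $W$
fixes all the half-trees $\gamma^{-k}T'$ pointwise, and their union is $T$.

An element which fixes every end of a half-tree fixes all its vertices, since
degrees are at least $4$. Hence each non-trivial element of $\Gamma$ has a nowhere
dense fixed set in the Cantor set $\partial T$. By Baire's theorem there are ends
$\omega_1,\omega_2$ with trivial stabilizers, lying in different orbits. Choose
neighbourhoods $\Omega_i$ of $\omega_i$ such that the sets $x\Omega_i$, for
$(x,i)\in E\times\{1,2\}$, are pairwise disjoint. Choose half-trees $T_i$ of the
required types which avoid $E^{-1}X$ and have all their ends in $\Omega_i$. The
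half-trees $xT_i$ avoid $X$. Two half-trees which avoid $o$ are nested or disjoint,
and ours cannot be nested since they have no ends in common.
\end{proof}

\subsection{A perturbation of finite rank}

We now show that one unit vector can be sent to another by a long group element,
at a small cost for all vectors whose translates are almost orthogonal to both.

\begin{propo}\label{perturb}
Let $Z,F\subset\Gamma$ be finite, and let $\xi,\zeta\in\ell^2(\Gamma;\R^q)$ be unit
vectors supported in $Z$. There are an orthogonal representation $\pi$ of $\Gamma$
on $\ell^2(\Gamma;\R^q)$ and an element $g\in\Gamma$ such that $\pi(g)\xi=\zeta$,
and such that every vector $w$ supported in $Z$ satisfies:
\begin{enumerate}
\item[(a)] $\pi(x)w=\lambda(x)w$ for $x\in F$;
\item[(b)] for all $\gamma\in\Gamma$,
$$\|\pi(\gamma)w-\lambda(\gamma)w\|\le\sqrt2\,\sup_{y\in\Gamma}\,
\max\big\{|\ip{\lambda(y)w}{\xi}|,\,|\ip{\lambda(y)w}{\zeta}|\big\}.$$
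\end{enumerate}
\end{propo}
\begin{proof}
Apply Lemma \ref{halftrees} with $E=ZZ^{-1}$ and $X=\{o\}\cup F^{-1}o$. Write
$f_i=u_i^{-1}f$ with $u_i\in\Gamma$. The edges $xf_i$, for
$(x,i)\in E\times\{1,2\}$, are pairwise distinct. We call them \emph{marked}. For
$c\in C$ put
$$\alpha_{1,c}=\lambda(cu_1)\xi,\qquad\alpha_{2,c}=\lambda(cu_2)\zeta .$$

Let $w$ be supported in $Z$, and suppose that $\lambda(y)w$ is not orthogonal to
$\alpha_{i,c}$. Then $yZ$ meets $cu_iZ$, so $x=y^{-1}cu_i$ lies in $E$ and
$$y^{-1}f=y^{-1}cf=xf_i .$$
This edge determines $x$ and $i$, and then $c=yxu_i^{-1}$ is determined by $y$.
We have shown:
\begin{quote}
$(*)$\quad The vector $\lambda(y)w$ is orthogonal to all but at most one of the
$\alpha_{i,c}$. It is orthogonal to all of them unless $y^{-1}f$ is marked.
\end{quote}
Applying $(*)$ to the vectors $\alpha_{i,c}$ themselves shows that they are
orthonormal. Let $U$ be the orthogonal involution which exchanges $\alpha_{1,c}$
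and $\alpha_{2,c}$ for every $c$, and fixes the orthogonal complement of these
vectors. It commutes with $\lambda(C)$. Hence
$$\pi(p)=\lambda(p)\quad(p\in P),\qquad\pi(t)=\lambda(t)U$$
defines a representation of $\Gamma$, with $\pi(t^{-1})=U\lambda(t^{-1})$.

Write $\gamma=p_kt^{\eps_k}\cdots p_1t^{\eps_1}p_0$ in reduced form, with
$p_j\in P$ and $\eps_j=\pm1$, and let $\gamma_j=p_jt^{\eps_j}\cdots p_0$. Put
$y_j=\gamma_{j-1}$ if $\eps_j=1$, and $y_j=t^{-1}\gamma_{j-1}$ if $\eps_j=-1$. The
successive edges of the geodesic $[o,\gamma^{-1}o]$ are
$y_1^{-1}f,\dots,y_k^{-1}f$. For either sign of $\eps_j$,
$$\|(\pi(t^{\eps_j})-\lambda(t^{\eps_j}))\lambda(\gamma_{j-1})w\|
=\|(U-1)\lambda(y_j)w\|.$$
Replacing $\lambda$ by $\pi$ one letter at a time, we obtain
\begin{equation}\label{telescope}
\|\pi(\gamma)w-\lambda(\gamma)w\|\le\sum_{j=1}^k\|(U-1)\lambda(y_j)w\|.
\end{equation}
By $(*)$, only marked edges contribute to this sum, and each contributes at most
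the right-hand side of (b). A geodesic from $o$ which crosses $xf_i$ ends in
$xT_i$. These half-trees are disjoint, so at most one marked edge is crossed. This
proves (b). Moreover, $\pi(\gamma)w=\lambda(\gamma)w$ whenever $\gamma^{-1}o$ lies
in none of the $xT_i$. This proves (a).

The endpoints of $f_1$ and $f_2$ which are nearer to $o$ are $u_1^{-1}o$ and
$(tu_2)^{-1}o$. They lie in none of the $xT_i$. Indeed, a half-tree which avoids
$o$ and contains the nearer endpoint of $f_j$ properly contains $T_j$. Therefore
$\pi(u_1)\xi=\alpha_{1,e}$ and $\pi(tu_2)\zeta=\lambda(t)\alpha_{2,e}$. Hence
$$\pi(tu_1)\xi=\lambda(t)U\alpha_{1,e}=\lambda(t)\alpha_{2,e}=\pi(tu_2)\zeta,$$
and we can take $g=u_2^{-1}u_1$.
\end{proof}

\section{Mixing actions with dense orbits} \label{secmain}

We regard cocycles on quotients of $\F$ as cocycles on $\F$, and we keep
$S=\{a,t\}$. For a finite formal combination $w=\sum w_xx\in\R\F$, put
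$b(w)=\sum w_xb(x)$. By the cocycle identity, $\|b(w)\|^2$ is a finite linear
combination of entries of matrices $K_b(x)$, and this combination depends only
on $w$.

\subsection{The inductive step}

\begin{propo}\label{step}
Let $A$ be admissible, and let $b$ be the coboundary of a finitely supported vector
$\xi\in\ell^2(A;\R^q)$. Let $R\ge1$ be an integer such that $K_b(h)=0$ whenever
$h\in A$ and $|h|>R$. Let $w\in\R\F$ and $\eps>0$. Then there are an admissible
group $A'$, the coboundary $b'$ of a finitely supported vector in some
$\ell^2(A';\R^{q'})$, and $g\in\F$, such that:
\begin{enumerate}
\item[(i)] $A$ and $A'$ have the same relations of length at most $2R$;
\item[(ii)] $|K_{b'}(x)-K_b(x)|\le\eps$ for all words $x$ of length at most $R$;
\item[(iii)] $|K_{b'}(h)|\le\eps$ for all $h\in A'$ with $|h|>R$;
\item[(iv)] $\|b'(g)-b'(w)\|\le\eps$.
\end{enumerate}
\end{propo}
\begin{proof}
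Put $c_0=2\|\xi\|+1$, and fix $0<\delta<1$ with $5c_0\delta\le\eps$.

\smallskip\noindent\emph{Step 1: lengthening the vector.}
Let $\rho$ be large, to be fixed below. By amenability there is a finitely
supported unit vector $\eta\in\ell^2(A)$ with
$\rho\|\lambda(s)\eta-\eta\|\le\delta$ for $s\in S$. Let $b_1$ be the coboundary of
$\xi_1=\xi\oplus\rho\eta$. Then
$$|K_{b_1}-K_b|\le\delta^2\ \mbox{ on }A,\qquad\|b_1(x)\|\le c_0|x|.$$
Put $v=b_1(w)$ and $\zeta=\xi_1+v$. Since
$\ip{b_1(x)}{\xi_1}=-\frac12\|b_1(x)\|^2$, both $\|v\|$ and $|\ip{v}{\xi_1}|$ are
bounded by a constant $c_1$ which depends only on $c_0$ and $w$. Assume
$\rho>c_1$, and let $\hat\xi_1,\hat\zeta$ be the normalizations of $\xi_1,\zeta$.
As $\|\xi_1\|\ge\rho$, we have
$$\big|\|\zeta\|-\|\xi_1\|\big|\le\frac{2c_1+c_1^2}{\rho},\qquad
\|\hat\zeta-\hat\xi_1\|\le\frac{2c_1}{\rho},\qquad
|\ip{\lambda(y)b_1(s)}{\hat\xi_1}|\le\frac{c_0\|\xi\|}{\rho}+\delta,$$
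for all $y\in A$ and $s\in S$. These bounds do not depend on $\eta$. So we can fix
$\rho$, and then $\eta$, such that for all $y$ and $s$,
\begin{equation}\label{small}
\big|\|\zeta\|-\|\xi_1\|\big|\le\delta,\qquad
|\ip{\lambda(y)b_1(s)}{\hat\xi_1}|\le2\delta,\qquad
|\ip{\lambda(y)b_1(s)}{\hat\zeta}|\le2\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: lifting to a cover.}
Choose an integer $R'\ge R$ such that $\xi_1$ is supported in the ball of radius
$R'$ and all words occurring in $w$ have length at most $R'$. Let $\Gamma$ be a
cover with the same relations as $A$ up to length $8R'$. The balls of radius $4R'$
in $\Gamma$ and $A$ are then identified, and word lengths are preserved. Vectors
supported in the ball of radius $2R'$ lift to $\Gamma$. For two such vectors
$u,u'$, the coefficient $\ip{\lambda(\gamma)u}{u'}$ on $\Gamma$ agrees with the
corresponding one on $A$ if $|\gamma|\le4R'$, and is zero otherwise.

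From now on, $\xi_1$ and $\zeta$ denote the lifted vectors and $b_1$ denotes the
coboundary of $\xi_1$ on $\Gamma$. We still have $\zeta=\xi_1+b_1(w)$, and
\eqref{small} holds for all $y\in\Gamma$. Moreover,
\begin{equation}\label{lifted}
|K_{b_1}(\gamma)-K_b(\gamma)|\le\delta^2\ \mbox{ if }|\gamma|\le R,\qquad
|K_{b_1}(\gamma)|\le\delta^2\ \mbox{ if }|\gamma|>R .
\end{equation}

\smallskip\noindent\emph{Step 3: perturbing the representation.}
Apply Proposition \ref{perturb} to $\hat\xi_1$ and $\hat\zeta$, with $Z$ and $F$
the balls of radius $2R'$ and $R'$. We obtain $\pi$ and $g$. Let
$b_2(\gamma)=\pi(\gamma)\xi_1-\xi_1$. By part (a), $b_2=b_1$ on the ball of radius
$R'$. By part (b), applied to the vectors $b_1(s)$, and by \eqref{small},
\begin{equation}\label{uniform}
|K_{b_2}(\gamma)-K_{b_1}(\gamma)|\le3c_0\delta\qquad\mbox{for all }\gamma\in\Gamma.
\end{equation}
Also, $b_2(g)-b_2(w)=\|\xi_1\|\hat\zeta-\zeta$ has norm at most $\delta$.

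\smallskip\noindent\emph{Step 4: passing to a quotient.}
Apply Proposition \ref{descent} to $\phi(\gamma)=\ip{\pi(\gamma)\xi_1}{\xi_1}$,
for which $D\phi=K_{b_2}$. Shrink the resulting subgroup $\Delta$ so that it is
$4$-deep and has no non-trivial element of length at most $2R$. Put
$M=\Delta\cap\ker\theta$. Then $\Gamma/M$ is virtually cyclic, and
$A'=\Gamma/M^2$ is admissible by Lemma \ref{admissible}. It satisfies (i).

Let $b'$ be the coboundary of the vector $\xi'$ given by the proposition. If the
finite set is large enough and the error small enough, part (a) gives
$$|K_{b'}-K_{b_2}|\le\delta\ \mbox{ on words of length at most }R,\qquad
\|b'(g)-b'(w)\|\le2\delta .$$
Together with \eqref{lifted} and \eqref{uniform}, this proves (ii) and (iv). If
$h\in A'$ and $|h|>R$, then every preimage of $h$ in $\Gamma$ has length greater
than $R$. So part (b), \eqref{lifted} and \eqref{uniform} give
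$|K_{b'}(h)|\le\delta^2+3c_0\delta+\delta\le\eps$.
\end{proof}

\subsection{The limit group}

\begin{theorem}\label{main}
There is a two-generated group $G$, an extension of a locally finite group by
$\Z$, with a mixing representation on an infinite-dimensional Hilbert space $\cH$
and a cocycle $b$ such that $b(G)$ is dense in $\cH$. All orbits of the associated
isometric action are dense. In particular, $G$ is elementary amenable and does not
have Property $\BP$.
\end{theorem}
\begin{proof}
Let $w_0,w_1,\dots$ be a list of $\Q\F$ in which every element occurs infinitely
often. Let $A_0=(\Z/2\Z)\wr\Z$, and let $b_0$ be the coboundary of the unit point
mass at $e$. Given $A_k$ and $b_k$, write $K_k=K_{b_k}$. Choose an integer $R_k$,
larger than all previous ones, and $0<\eps_k\le2^{-k-1}$, such that:
\begin{enumerate}
\item $K_k$ vanishes outside the ball of radius $R_k$ in $A_k$;
\item the finite subgroup $\langle a_{-k},\dots,a_k\rangle$ of $A_k$ has a
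presentation on these generators whose relators have length at most $R_k$ as words
in $a,t$;
\item for each $j<k$, the expression for $\|b(g_j)-b(w_j)\|^2$ in terms of $K_b$
involves only words of length at most $R_k$, and changes by at most $2^{-k}$ when
the entries change by at most $\eps_k$.
\end{enumerate}
Proposition \ref{step}, applied with $R_k$, $w_k$ and $\eps_k$, gives $A_{k+1}$,
$b_{k+1}$ and $g_k$.

Let $G$ be the quotient of $\F$ by the words which are trivial in all but finitely
many $A_k$. By (i), $G$ and $A_k$ have the same relations of length at most $2R_k$.
The map $\theta$ factors through $G$. Its kernel is generated by the $a_i$, and is
locally finite by (2).

By (ii), $K_k(x)$ converges for every word $x$. Hence $\|b_k(x)\|^2$ converges,
and the limit is a conditionally negative definite function on $G$. Write it as
$\|b(x)\|^2$, where $b\colon G\to\cH$ is a cocycle whose range spans a dense
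subspace. By \eqref{polar}, $K_b$ is the pointwise limit of the $K_k$. In
particular $\|b(a)\|^2\ge2-\sum_k\eps_k\ge1$, so $\cH\neq0$.

Let $x$ be a geodesic word in $G$ with $R_j<|x|\le R_{j+1}$. It is also geodesic in
$A_{j+1}$. By (iii) we have $|K_{j+1}(x)|\le\eps_j$, and by (ii) at all later steps,
$$|K_b(x)|\le\sum_{k\ge j}\eps_k\le2^{-j}.$$
So the representation is mixing, by Lemma \ref{mixing}. Since $G$ is infinite,
$\cH$ is infinite-dimensional.

Finally, (iv) and (3) give
$$\|b(g_j)-b(w_j)\|^2\le\eps_j^2+\sum_{k>j}2^{-k},$$
which tends to zero. Every $w\in\Q\F$ occurs infinitely often in the list, so
$b(w)$ lies in the closure of $b(G)$. These vectors are dense in $\cH$. Thus the
orbit of $0$ is dense, and since the action is isometric, so is every orbit.
\end{proof}

\section{Infinite stabilizers} \label{secstab}

\begin{theorem}\label{stab}
Let $H$ be a countably infinite locally finite group. There is a locally finite
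group $G$, generated by $H$ and one involution, with a mixing representation and
an unbounded cocycle which vanishes on $H$.
\end{theorem}
\begin{proof}
Write $H$ as a strictly increasing union of finite groups $H_k$, with $H_0$
trivial. Let $G_0=\langle a\rangle$ have order two, and let $b_0$ be the coboundary
of the unit point mass at $e$. In this proof $S=\{a\}$ and $\eps_k=2^{-k-1}$. We
construct an increasing sequence of finite groups $G_k=\langle a,H_k\rangle$ and
cocycles $b_k$ on $G_k$, vanishing on $H_k$, such that $K_k=K_{b_k}$ satisfies
\begin{equation}\label{finite}
|K_{k+1}-K_k|\le\eps_k\ \mbox{ on }G_k,\qquad
|K_{k+1}|\le\eps_k\ \mbox{ on }G_{k+1}\setminus G_k .
\end{equation}

Given $G_k$ and $b_k$, let $\Gamma=G_k*_{H_k}H_{k+1}$, acting on its Bass--Serre
tree. Induce the representation of $b_k$ from $G_k$ to $\Gamma$. There is a cocycle
$\tilde b$ with values in the induced representation which equals $b_k$ on $G_k$
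and vanishes on $H_{k+1}$, because these two prescriptions agree on $H_k$. Put
$\psi=\|\tilde b(\cdot)\|^2$. Every $\gamma\notin G_k$ can be written as
$$\gamma=x_0h_1x_1\cdots h_nx_n,\qquad n\ge1,$$
with $h_i\in H_{k+1}\setminus H_k$, $x_i\in G_k$, and $x_i\notin H_k$ for $0<i<n$.
The terms of $\tilde b(\gamma)$ coming from $x_0,\dots,x_n$ lie over distinct
cosets of $G_k$. Hence $\psi(\gamma)=\sum_i\psi(x_i)$.

Consider the positive definite function $\phi=\frac1{2r}\exp(-r\psi)$.
Multiplying $\gamma$ by $a$ on the left or on the right changes only $x_0$ or
$x_n$. Therefore
$$|D\phi(\gamma)|\le\frac1{2r}\,\big|e^{-r\psi(ax_0)}-e^{-r\psi(x_0)}\big|\,
\big|e^{-r\psi(x_na)}-e^{-r\psi(x_n)}\big|\le\frac r2\Big(\max_{G_k}\psi\Big)^2 .$$
On $G_k$ we have $D\phi\to-\frac12D\psi=K_k$ as $r\to0$. Fix $r$ so small that
$|D\phi-K_k|\le\eps_k/2$ on $G_k$ and $|D\phi|\le\eps_k/2$ outside $G_k$.

Apply Proposition \ref{descent} with $F=G_k\cup H_{k+1}$, a small error $\delta$,
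and $M=\Delta$. The group $G_{k+1}=\Gamma/\Delta^2$ is finite. It contains $G_k$
and $H_{k+1}$, since $\Delta$ is torsion-free. The coboundary of the resulting
vector $\xi'$ satisfies \eqref{finite} with $\eps_k/2+4\delta$ in place of
$\eps_k$. As $\phi$ is constant on $H_{k+1}$, we have
$\|\lambda(h)\xi'-\xi'\|\le2\sqrt\delta$ for $h\in H_{k+1}$. Let $b_{k+1}$ be the
coboundary of the average of $\xi'$ over $H_{k+1}$. It vanishes on $H_{k+1}$.
Averaging changes the coefficients by at most $16\|\xi'\|\sqrt\delta$, and
$\|\xi'\|^2\le\frac1{2r}+\delta$. So \eqref{finite} holds if $\delta$ is small.

Let $G=\bigcup_kG_k$. For $g\in G_j$ and $k\ge j$, the number $\|b_k(g)\|^2$ is a
fixed linear combination of values of $K_k$ on $G_j$. So it converges to
$\|b(g)\|^2$, for a cocycle $b$ whose range spans a dense subspace. This cocycle
vanishes on $H$, and $\|b(a)\|^2\ge1$. By \eqref{finite}, $|K_b|\le2^{-j}$ outside
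$G_j$, so the representation is mixing by Lemma \ref{mixing}. If $b$ were bounded,
it would be the coboundary of a vector fixed by the infinite group $H$. This vector
would be zero by mixing, which contradicts $b(a)\ne0$.
\end{proof}

\section{Applications} \label{secappl}

\subsection{Actions on $L^p$-spaces}

An isometric representation on a Banach space $V$ is $C_0$ if all its orbits tend
weakly to zero at infinity. A group has Property $(\mathrm{BP}_0^V)$ if every affine
isometric action on $V$ with $C_0$ linear part is bounded or proper. Solvable groups
have this property for every $V$, see \cite{ctv}.

\begin{coro}
Let $1\le p<\infty$ and $V=L^p[0,1]$. The amenable groups of Theorems \ref{main}
and \ref{stab} do not have Property $(\mathrm{BP}_0^V)$.
\end{coro}
\begin{proof}
Let $(\pi,\cH,b)$ be as in either theorem. Let $G\curvearrowright(X,\mu)$ be the
associated Gaussian action, see \cite[Appendix A.7]{bhv}. It is mixing, since $\pi$
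is. There is an equivariant linear map $v\mapsto\hat v$ from $\cH$ to $L^p(X)$ with
$\|\hat v\|_p=c_p\|v\|$ for a constant $c_p>0$. The operator $-1$ on $\cH$ induces
an involution of $X$ which commutes with $G$. Let $V\subset L^p(X)$ be the space of
functions which are odd for this involution. It contains all $\hat v$. Restriction
to $\{\hat v>0\}$, for a fixed $v\ne0$, shows that $V$ is isometric to $L^p[0,1]$.

For bounded $\varphi\in V$ and bounded $\varphi'$, mixing gives
$\int(g\varphi)\varphi'\to\int\varphi\int\varphi'=0$. By density, the
representation on $V$ is $C_0$. The cocycle $g\mapsto\widehat{b(g)}$ is neither
bounded nor proper.
\end{proof}

\subsection{Comparison with the regular representation}

Every representation of an amenable group is weakly contained in the regular one.
Nevertheless, the two can have no part in common.

\begin{coro}
No non-zero subrepresentation of the mixing representation in Theorem \ref{main}
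embeds in $\ell^2(G)$.
\end{coro}
\begin{proof}
The projection of $b$ to a non-zero closed invariant subspace is a cocycle with
dense range in that subspace. So it is neither bounded nor proper. By
\cite[Theorem 2.5]{pt}, every cocycle of a countable amenable group with values in
$\ell^2(G)$ is bounded or proper.
\end{proof}

\end{document}
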